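\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide}
\usepackage[T1]{fontenc}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\so}{\mathfrak{so}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newtheorem*{defn}{Definition}

\title{The submaximal number of Killing tensors of Riemannian metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Killing tensor of rank $d$ is an integral of the geodesic flow which is a homogeneous
polynomial of degree $d$ in the momenta. Metrics of constant curvature have the largest
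possible number of them. We find the largest number for Riemannian metrics of nonconstant
curvature, and the local form of the metrics attaining it. For $d=2$ we do this in every dimension
$n\geq 8$, where the number is $n(n+1)(n^2-n+6)/12$. For each $d\geq 3$ we do it in all
sufficiently large dimensions.
\end{abstract}
\maketitle

\section{Introduction}

This article deals with the question of how many polynomial integrals a geodesic flow can have
if the curvature of the metric is not constant.

Let $(M,g)$ be a smooth connected Riemannian manifold of dimension $n$, and let
$H=\frac12 g^{-1}(p,p)$ be the Hamiltonian of its geodesic flow. A \emph{Killing tensor of rank $d$}
is a function $F$ on $T^*M$ which is a homogeneous polynomial of degree $d$ on each fibre and satisfies
$\{H,F\}=0$. We write $\K_d(g)$ for the space of these functions and $k_d(g)$ for its dimension.
For a generic metric the only Killing tensors are the multiples of powers of $H$ \cite{KruMat}.
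The maximum of $k_d(g)$ is attained by the simply connected space forms
\cite{Delong,Takeuchi,Thompson}. For $d=2$ it equals $n(n+1)^2(n+2)/12$.

The \emph{gap problem} asks for the submaximal value, that is, the largest value of $k_d(g)$ among
metrics of nonconstant curvature. For $d=1$ this is the problem of Fubini on Killing vector fields. The answer
is $n(n-1)/2+1$ for $n\geq3$, $n\neq4$, see \cite{Kobayashi}. For quadratic integrals on surfaces the answer
is $4$, by a nineteenth century theorem of Darboux and Koenigs \cite{Koenigs}, see also \cite{Kruglikov}.
More recently, gap problems have been solved for symmetries of parabolic geometries \cite{KruThe}, for
projectively equivalent metrics \cite{FedMat,MatRos} and for conformally related Einstein metrics \cite{GreSil}.

For Killing tensors of rank $d\geq2$ in dimension $n\geq3$, there is work on the prolongation of the Killing equation and its
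integrability conditions \cite{GovLei,HTY,Wolf}, on symmetric spaces \cite{Eastwood,MatNik} and on
tractor methods in the conformally flat setting \cite{GGK}. However, we know of no such pair
$(n,d)$ for which the submaximal value has been determined. Our main result determines it for $d=2$ and
all $n\geq8$.

\begin{defn}
Let $h$ be an $(n-1)$-dimensional metric of constant curvature $\kappa$, and let $u(s)$ be a positive function
on an interval. The warped product
\begin{align}
g=\frac{\d s^2}{u(s)^2}+\frac{h}{u(s)}\label{eq:warped}
\end{align}
is of \emph{Darboux type} if, for certain constants $c,c_0$,
$$
\mathrm{(I)}\quad u=\frac{c}{s^{2}}+c_0+\kappa s^2,\ \ c\neq0,\qquad\mbox{or}\qquad
\mathrm{(II)}\quad u=c_0+4\kappa s^2,\ \ \kappa\neq0.
$$
\end{defn}

\begin{thm}\label{thm:main}
Let $(M,g)$ be a connected Riemannian manifold of dimension $n\geq8$ whose sectional curvature is not constant. Then
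$$
k_2(g)\leq\frac{n^2(n^2-1)}{12}+\frac{n(n+1)}{2}.
$$
If equality holds, then $g$ is of Darboux type near every point at which the sectional curvature depends on the plane.

Conversely, equality holds locally for every metric of Darboux type, and it holds globally for a complete metric on $\R^n$.
\end{thm}

Neither completeness nor analyticity is assumed. In slightly higher dimensions we also obtain the next three values.

\begin{cor}\label{cor:list}
Let $(M,g)$ be a connected, simply connected, real-analytic Riemannian manifold of dimension $n\geq11$. If the number
$k_2(g)-n^2(n^2-1)/12$ is positive, then it is one of
$$
1,\qquad n+1,\qquad \frac{n(n-1)}{2}+1,\qquad\frac{n(n+1)}{2},\qquad\frac{n(n+1)(2n+1)}{6}.
$$
All five numbers occur. The last one characterizes constant curvature.
\end{cor}

The content of Theorem \ref{thm:main} is the upper bound and the description of the equality case. The following
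extremal metric is a known superintegrable one \cite{BEHR}; compare also the Bertrand spaces of \cite{Perlick}.

\begin{ex}\label{ex:darboux}
The metric $g=(1+|x|^2)(\d x_1^2+\dots+\d x_n^2)$ on $\R^n$ is complete. It has the integrals
$$
x_ip_j-x_jp_i\qquad\mbox{and}\qquad p_ip_j-2Hx_ix_j.
$$
Away from the origin it is of type (I), with $\kappa=1$, $s^2=1+|x|^{-2}$ and $u=s^{-2}-2+s^2$.
\end{ex}

We do not settle the dimensions $3\leq n\leq7$. For $n=5,6,7$ our proof gives the upper bounds $77,138,232$,
whereas the metrics of Darboux type give $65,126,224$. Some restriction on $n$ is necessary.
For $n=4$ the formula in Theorem \ref{thm:main} gives $30$, but the $36$ quadratic monomials in a basis of Killing
vector fields of $\C P^2$ are linearly independent, compare \cite{Eastwood}.

Our results are analogous to those of Matveev and Rosemann on the degree of mobility of Einstein metrics
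\cite{MatRos}, which builds on \cite{FedMat,MatMoun}. They turn the solutions of a system of finite type into parallel
tensors on a cone, count these by linear algebra, and reverse the construction to obtain examples.
Killing tensors do not in general become parallel on the metric cone, so the holonomy arguments of \cite{MatRos} are not
available. We use two other cones. The first is the tangent space at a point: we show that the Killing tensors which
vanish there to the highest possible order are given exactly by constant tensors on it. The second is the
cone over the fibre of \eqref{eq:warped}. Its parallel symmetric $(0,2)$-tensors account for the summand
$n(n+1)/2$ in Theorem \ref{thm:main}.

Two of our ideas have predecessors. Bounding a space of solutions by filtering it at a point and degenerating the
curvature is the strategy of \cite{KruThe}. Killing tensors vanishing to top order at a point also play a role in
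the work of Matveev and Nikolayevsky on symmetric spaces.

\subsection{Extension: Killing tensors of arbitrary rank}

For $a\geq b\geq0$, let
\begin{align}
\sigma_n(a,b)=\frac{a-b+1}{a+1}\binom{n+a-1}{a}\binom{n+b-2}{b}.\label{eq:sigma}
\end{align}
This is the dimension of the irreducible $\mathrm{GL}(n)$-module $\Sch^{a,b}\R^n$ whose Young diagram has rows of
lengths $a$ and $b$. It is a polynomial of degree $a+b$ in $n$. The maximum of $k_d(g)$ is
\begin{align}
\sigma_{n+1}(d,d)=\sigma_n(d,d)+\sigma_n(d,d-1)+\dots+\sigma_n(d,0).\label{eq:max}
\end{align}
In high dimensions, the submaximal value is obtained by deleting every second term.

\begin{thm}\label{thm:rank}
For every $d\geq2$ there is a number $n_0(d)$ with the following property. If $(M,g)$ is a connected Riemannian
manifold of dimension $n\geq n_0(d)$ whose sectional curvature is not constant, then
\begin{align}
k_d(g)\leq\sum_{0\leq 2i\leq d}\sigma_n(d,d-2i).\label{eq:submax}
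\end{align}
The statements of Theorem \ref{thm:main} about equality, including the converse, hold for this bound as well.
\end{thm}

Theorem \ref{thm:main} says that one may take $n_0(2)=8$. We do not compute $n_0(d)$ for $d\geq3$.

\subsection{Organisation of the article}

Section \ref{sec:basic} fixes notation and states the published results that we use. Theorem \ref{thm:main} and
Corollary \ref{cor:list} are proved in Section \ref{sec:proofmain}, which starts with an outline. The reduction
to warped products is carried out there for all ranks. Section \ref{sec:proofrank} completes the proof of Theorem \ref{thm:rank}.

\section{Basic formulas}\label{sec:basic}

\begin{thm}[\cite{GovLei,Wolf} and \cite{Delong,Takeuchi,Thompson}]\label{thm:known}
Let $(M,g)$ be a connected Riemannian manifold of dimension $n$.
\begin{enumerate}
\item Killing tensors of rank $d$ correspond, through their $d$-jets, to the parallel sections of a vector bundle
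with connection. The connection is real-analytic if $g$ is.
\item If $M$ is open in a simply connected space form, then $k_d(g)=\sigma_{n+1}(d,d)$, and every Killing tensor is
a polynomial in Killing vector fields.
\end{enumerate}
\end{thm}

By (1), restriction of Killing tensors to a nonempty connected open subset is injective. It is bijective if $g$ is
real-analytic and $M$ is simply connected.

Fix $o\in M$. Let $x$ be normal coordinates centred at $o$ and $p$ the conjugate momenta. We regard both as vectors
of Euclidean $\R^n$. Writing $R(x,p)=g(R(x,p)p,x)$ for the curvature at $o$, we have the standard expansion
\begin{align}
H=\tfrac12|p|^2+H_2+H_3+O(|x|^4),\qquad H_2=\tfrac16R(x,p),\quad H_3=\tfrac1{12}(\nabla_xR)(x,p).\label{eq:taylor}
\end{align}
Let $\Pol_{d,j}$ be the space of polynomials which are homogeneous of degree $d$ in $p$ and of degree $j$ in $x$, and
which are annihilated by $p\cdot\partial_x$. It is isomorphic to $\Sch^{d,j}\R^n$ for $j\leq d$ and is zero for $j>d$.
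The space $\Pol_{d,d}$ consists of the homogeneous polynomials of degree $d$ in $x\wedge p$.

Let $\K^j_d\subseteq\K_d(g)$ consist of the tensors whose coefficients are $O(|x|^j)$. By the lowest order part of
$\{H,F\}=0$, the Taylor term of degree $j$ of any $F\in\K_d^j$ lies in $\Pol_{d,j}$. Together with
Theorem \ref{thm:known}(1), this gives
\begin{align}
\K_d^j/\K_d^{j+1}\hookrightarrow\Pol_{d,j},\qquad\K_d^{d+1}=0.\label{eq:filtration}
\end{align}

We also need the highest weight vectors of the orthogonal algebra among the polynomials in two vectors.

\begin{lem}[\cite{KV}]\label{lem:hw}
Let $l\geq5$, and let $\so(l,\C)$ act on the polynomials in $x,y\in\C^l$. Let the indices $1,2$ denote the isotropic
coordinate functions of the two highest weights. Then all highest weights have the form $(a,b,0,\dots,0)$, and the
highest weight vectors of this weight are the polynomials
$$
(x_1y_2-x_2y_1)^b\,G\big(x_1,y_1,\langle x,x\rangle,\langle x,y\rangle,\langle y,y\rangle\big)
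$$
with $G$ homogeneous of degree $a-b$ in $(x_1,y_1)$.
\end{lem}

By complete reducibility, the highest weight vectors of a quotient module are images of these.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

\subsection{Scheme of the proof}

In normal coordinates centred at $o$, consider the function
$$
\Phi_o(x,p)=x\wedge p\wedge\partial_pH\wedge\partial_xH\in\Lambda^4\R^n .
$$
In Section \ref{sec:nonzero} we assume that $\Phi_o\not\equiv0$ for some $o$. Then the last step $\K_d^d$ of the
filtration \eqref{eq:filtration} is so small that $k_2(g)$ is strictly below the bound of Theorem \ref{thm:main}.

In Section \ref{sec:zero} we assume that $\Phi_o\equiv0$ for all $o$, and show that $g$ has the form \eqref{eq:warped}
wherever its sectional curvature depends on the plane. We find all quadratic Killing tensors of these metrics in Section
\ref{sec:warped}. Section \ref{sec:realization} combines the two cases and realizes the values.

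\subsection{The case when $\Phi_o\not\equiv0$ for at least one point}\label{sec:nonzero}

Let $\mathrm{GL}(n)$ act on $\Pol_{d,d}$ by acting on $x$ and $p$ in the same way. For $n\geq4$, the endomorphisms $E$ of
$\R^n$ of rank two with $E^2=0$ form one conjugacy class. Let $r_d(n)$ be the rank of the induced action of such an
$E\in\mathfrak{gl}(n)$ on $\Pol_{d,d}$.

\begin{prop}\label{prop:nonzero}
Let $n\geq5$. If $\Phi_o\not\equiv0$ for some $o\in M$, then $k_d(g)\leq\sigma_{n+1}(d,d)-r_d(n)$. Moreover,
\begin{align}
r_2(n)=\tfrac13(2n^3-12n^2+40n-66),\qquad r_d(n)\geq2\sigma_{n-4}(d,d-1).\label{eq:rank}
\end{align}
\end{prop}

The vector field $x\cdot\partial_x$ is a cone vector field for the flat metric of $T_oM$, but in general not for $g$.
Nevertheless it preserves the elements of $\K_d^d$.

\begin{lem}\label{lem:cone}
On a normal ball around $o$, every $F\in\K_d^d$ is equal to its Taylor term $Q\in\Pol_{d,d}$.
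\end{lem}

\begin{proof}
Put $\rho=\frac12|x|^2$. All derivatives of $F$ of order less than $d$ vanish along $T_o^*M$. The time-one map of the
geodesic flow preserves $F$ and sends a ball in $T_o^*M$ onto the graph of $\d\rho$. Hence these derivatives vanish
along that graph too. For fixed $x$, the polynomial $p\mapsto F(x,\d\rho+p)$ therefore has no terms of degree less than $d$,
so it equals $F(x,p)$. Then $t\mapsto F(x,p+t\,\d\rho)$ is a periodic polynomial, hence constant. Thus $\{F,\rho\}=0$.

By the Jacobi identity, $F$ commutes with $\{H,\rho\}$, which is $\pm\,x\cdot p$ by the Gauss lemma.
Consequently $F(x,p)=t^{-d}F(tx,p)$ for $0<t\leq1$. Now let $t\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nonzero}]
By Lemma \ref{lem:cone}, we may regard $\K_d^d$ as a subspace of $\Pol_{d,d}$ whose elements commute with $H$ on the
normal ball. Choose $(x_0,p_0)$ with $\Phi_o(x_0,p_0)\neq0$, and let $P$ be the plane spanned by $x_0,p_0$.
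For $Q\in\Pol_{d,d}$ put
$$
q(Z)=Q(x_0+Z_1,p_0+Z_2),\qquad Z=(Z_1,Z_2)\in P^\perp\times P^\perp .
$$
The map $Q\mapsto q$ is injective, since $Q$ is a homogeneous function of $x\wedge p$. Its image contains the homogeneous
components of each of its elements, since $\Pol_{d,d}$ is invariant under rescaling of $P^\perp$.

At the point $(x,p)=(x_0+Z_1,p_0+Z_2)$, with $Z$ small, decompose $\partial_pH$ and $-\partial_xH$ according to
$\R^n=\mathrm{span}\{x,p\}\oplus P^\perp$. Let $e_1(Z),e_2(Z)$ be their components in $P^\perp$. The other components
only rescale $x\wedge p$. Hence $\{H,Q\}=0$ implies
$$
\big(e_1(Z)\cdot\partial_{Z_1}+e_2(Z)\cdot\partial_{Z_2}\big)q+f(Z)q=0
$$
for a smooth function $f$. The lowest homogeneous component of $q$ is therefore annihilated by
$e_1(0)\cdot\partial_{Z_1}+e_2(0)\cdot\partial_{Z_2}$. Up to sign, this operator is the action of the endomorphism
$$
Ex_0=e_1(0),\qquad Ep_0=e_2(0),\qquad E|_{P^\perp}=0 .
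$$
We have $E^2=0$, and $E$ has rank two because $\Phi_o(x_0,p_0)\neq0$. A space of polynomials has the same dimension as the
span of the lowest components of its elements. Thus $\dim\K_d^d\leq\sigma_n(d,d)-r_d(n)$, and the bound on $k_d(g)$
follows from \eqref{eq:max} and \eqref{eq:filtration}.

It remains to prove \eqref{eq:rank}. Put $k=n-4$ and complete $E$ to an $\mathfrak{sl}_2$-triple. Its weights on $\R^n$
are $1,-1,0$, with multiplicities $2,2,k$. If $a_i$ is the multiplicity of the weight $i$ in $\Pol_{d,d}$, then the kernel
of $E$ has dimension $a_0+a_1$. So
$$
r_d(n)=a_1+2(a_2+a_3+\dots).
$$
The branching rule gives $a_1\geq2\sigma_k(d,d-1)$. For $d=2$ we use $S^2\Lambda^2=\Sch^{2,2}\oplus\Lambda^4$. In $\Lambda^2$, the
weights $0,\pm1,\pm2$ have multiplicities $\binom k2+4$, $2k$, $1$. In $\Lambda^4$, the positive weights are $1$ and $2$, with
multiplicities $2\binom k3+2k$ and $\binom k2$. Hence
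$$
a_1=\tfrac23k(k^2-1)+8k,\qquad a_2=k(2k+1)+4,\qquad a_3=2k,\qquad a_4=1,
$$
which gives the stated value of $r_2(n)$.
\end{proof}

\subsection{The case when $\Phi_o\equiv0$ for all points}\label{sec:zero}

Let $M^0$ be the open set of points at which the sectional curvature depends on the plane. By Schur's lemma, it is
nonempty unless $g$ has constant curvature.

\begin{prop}\label{prop:zero}
Let $n\geq4$ and suppose that $\Phi_o\equiv0$ for all $o\in M$. Then $g$ has the form \eqref{eq:warped}, with $h$ of
constant curvature, near every point of $M^0$.
\end{prop}

\begin{proof}
By \eqref{eq:taylor}, the Taylor terms of $\Phi_o$ of degrees $4$ and $5$ in $x$ give
\begin{align}
x\wedge p\wedge\partial_pH_2\wedge\partial_xH_2&=0,\label{eq:first}\\
x\wedge p\wedge(\partial_pH_2\wedge\partial_xH_3+\partial_pH_3\wedge\partial_xH_2)&=0.\label{eq:second}
\end{align}
The polynomial identity \eqref{eq:first} also holds for complex vectors. Let $x,p$ span a totally isotropic plane. We have
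$$
x\cdot\partial_xH_2=p\cdot\partial_pH_2=2H_2,\qquad p\cdot\partial_xH_2=x\cdot\partial_pH_2=0 .
$$
If $H_2(x,p)\neq0$, these equations make the four vectors in \eqref{eq:first} independent. So $R(x,p)$ vanishes on all
totally isotropic planes, which means that the Weyl tensor vanishes. In terms of the Schouten tensor $S$ we then have
\begin{align}
R(x,p)=S(x,x)|p|^2+S(p,p)|x|^2-2S(x,p)\langle x,p\rangle,\label{eq:schouten}
\end{align}
and $T=\nabla S$ is totally symmetric, since $n\geq4$.

For real $x\perp p$, we have $3\partial_xH_2\equiv|p|^2Sx$ and $3\partial_pH_2\equiv|x|^2Sp$ modulo $x$ and $p$. Take any four
orthonormal eigenvectors $e_i$ of $S$, with eigenvalues $\lambda_i$, and put $x=e_1+e_2$, $p=e_3+e_4$. Then \eqref{eq:first} gives
$(\lambda_1-\lambda_2)(\lambda_3-\lambda_4)=0$. It follows that at least $n-1$ eigenvalues coincide. Hence, locally on $M^0$,
$$
S=\lambda g+\mu\,\alpha\otimes\alpha,\qquad\mu\neq0,\quad|\alpha|=1,
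$$
with smooth $\lambda,\mu,\alpha$. We identify vectors and covectors.

Let $Y,Z,Z'\perp\alpha$. We have $T(Y,Z,Z')=\d\lambda(Y)g(Z,Z')$. By symmetry, $\d\lambda(Y)=0$ and $T$ vanishes on $\alpha^\perp$.
Computing two other components of $T$ in two ways, we get
\begin{align}
T(Y,Z,\alpha)=\mu(\nabla_Y\alpha)(Z)=\d\lambda(\alpha)g(Y,Z),\qquad
T(Y,\alpha,\alpha)=\d\mu(Y)=\mu(\nabla_\alpha\alpha)(Y).\label{eq:codazzi}
\end{align}
Now take orthonormal vectors $x,y,z\perp\alpha$ and put $p=\alpha+y$. Modulo $x$ and $p$, we have $\partial_xH_2\equiv0$ and
$3\partial_pH_2\equiv\mu\alpha$. By \eqref{eq:second}, $\partial_xH_3$ lies in the span of $x,p,\alpha$, so it is orthogonal to $z$.
Using \eqref{eq:schouten} and \eqref{eq:codazzi}, we find
$$
0=12\,z\cdot\partial_xH_3=3T(z,x,x)|p|^2+T(z,p,p)=T(z,\alpha,\alpha).
$$
Thus $\d\mu$ vanishes on $\alpha^\perp$, and $\nabla\alpha=\beta(g-\alpha\otimes\alpha)$ with $\beta=\d\lambda(\alpha)/\mu$. Locally
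$\alpha=\d t$, and $\lambda,\mu,\beta$ are functions of $t$. Therefore $g=\d t^2+h/u(t)$. By the Gauss equation, the level sets of $t$ have
constant curvature $2\lambda+\beta^2$. The substitution $\d s=u\,\d t$ gives \eqref{eq:warped}.
\end{proof}

\subsection{The case of warped products}\label{sec:warped}

From now on, $g$ is the metric \eqref{eq:warped} on $I\times N$, where $I$ is an interval, $N$ is a connected open subset of a
simply connected space form, and $n\geq5$. A prime denotes $\partial_s$. The planes containing $\partial_s$ have curvature
$uu''/2-u'^2/4$, and the planes tangent to $N$ have curvature $\kappa u-u'^2/4$. So $g$ has constant curvature if and only if
$u''\equiv2\kappa$. In particular, metrics of Darboux type have nonconstant curvature.

We realize $N$ as a hypersurface in $W=\R^n$. For $\kappa\neq0$ it lies in the quadric $\langle\omega,\omega\rangle=1/\kappa$ of
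Euclidean or Minkowski space. For $\kappa=0$ it lies in an affine hyperplane which misses the origin. In each case the cone
over $N$ is open in $W$. Let $\eta$ be the squared $h$-norm on $T^*N$, and let $X$ be the Hamiltonian vector field of $\eta/2$.
The position vector $\omega\in W$ and the velocity $v\in W$ satisfy
$$
X\omega=v,\qquad Xv=-\kappa\eta\,\omega .
$$
A function on $T^*N$ will be called \emph{polynomial} if it is a polynomial in $\omega$ and $v$.

Let $w$ be the momentum conjugate to the arc length $t$ on $I$. Then $H=\frac12(w^2+u\eta)$. Its Hamiltonian vector field is
$u\D$, where
\begin{align}
\D=X+w\partial_s-\tfrac12u'\eta\,\partial_w.\label{eq:D}
\end{align}
We see that $\K_d(h)\subseteq\K_d(g)$. We put $\Q_d=\K_d(g)/\K_d(h)$, so that
\begin{align}
k_d(g)=\sigma_n(d,d)+\dim\Q_d.\label{eq:quotient}
\end{align}
The Lie algebra $\mathfrak g$ of Killing vector fields of $h$ acts on all these spaces.

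\begin{lem}\label{lem:poly}
Every $F\in\K_d(g)$ is a polynomial in $w,\omega,v$ whose coefficients are functions of $s$. If $u$ is a polynomial, so are these
coefficients. If $u$ is a Laurent polynomial and $I\subseteq\R_{>0}$, they lie in $\R[s,s^{-1},\log s]$.
\end{lem}

\begin{proof}
Write $F=\sum_jw^jF_j(s)$, with $F_j(s)$ a symmetric tensor field on $N$. The equation $\D F=0$ implies
$$
F_j'=-XF_{j+1}+\tfrac{j+2}{2}\,u'\eta F_{j+2},\qquad 0\leq j\leq d .
$$
We integrate these equations from a point $s_0$, starting with $j=d$. This shows that it suffices to prove that each $F_j(s_0)$ is polynomial.
As $F$ varies, $F_j(s_0)$ ranges over a finite-dimensional $\mathfrak g$-module.

If $\kappa=0$, the translations lie in $[\mathfrak g,\mathrm{rad}\,\mathfrak g]$ and so act nilpotently on this module. The claim follows.
Let $\kappa\neq0$, and view tensor fields on $N$ as functions with values in tensor powers of $W$. Their components then lie in a
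finite-dimensional $\mathfrak g$-module of functions on $N$. Its complexification integrates to an algebraic representation of
$\mathrm{Spin}(n,\C)$, and these functions are matrix coefficients. They are thus restrictions of regular functions on the affine quadric
$\mathrm{Spin}(n,\C)/\mathrm{Spin}(n-1,\C)$, that is, polynomials in $\omega$.
\end{proof}

For $\kappa\neq0$, Lemma \ref{lem:hw} shows that the polynomial highest weight vectors of $\mathfrak g\otimes\C=\so(n,\C)$ are
\begin{align}
m^b\,G(\omega_1,v_1,\eta),\qquad m=\omega_1v_2-\omega_2v_1,\label{eq:hw}
\end{align}
with $G$ homogeneous in $(\omega_1,v_1)$. Let $\nu$ be a square root of $-\kappa\eta$. Then
\begin{align}
Xm=0,\qquad Xz_\pm=\pm\nu z_\pm,\quad\mbox{where }z_\pm=v_1\pm\nu\omega_1.\label{eq:eigen}
\end{align}

\begin{lem}\label{lem:fibre}
Let $c_2\in\R$. Let $A$ be a polynomial function on $N$, and let $B$ be polynomial and linear in the momenta.
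\begin{enumerate}
\item The solutions of $X^3A+4c_2\eta XA=0$ are the quadratic forms in $\omega$ if $c_2=\kappa$. They are the sums of a constant and
a linear form in $\omega$ if $c_2=\kappa/4\neq0$. Otherwise they are the constants.
\item Let $c_2\neq\kappa$. The solutions of $X^2B+c_2\eta B=0$ are the images under $X$ of the quadratic forms in $\omega$ if $c_2=4\kappa$.
They are the Killing vector fields if $c_2=0$. Otherwise $B=0$.
\item If $\kappa\neq0$ and $C$ is polynomial with $X^2C=0$, then $XC=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\kappa=0$. Then $X$ is locally nilpotent on polynomials, so $X^2+c\eta$ is injective for $c\neq0$. The equation $X^3A=0$ says that
$A$ has degree at most two on the affine hyperplane. This proves (1) and (2) for $\kappa=0$.

Let $\kappa\neq0$. It suffices to test the highest weight vectors \eqref{eq:hw}. These are $A=\omega_1^\ell$, and $B=X(\omega_1^\ell)$ or
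$B=m\omega_1^\ell$. By \eqref{eq:eigen}, $\omega_1^\ell$ is a sum of nonzero eigenfunctions of $X$ with eigenvalues $j\nu$, where
$j=\ell,\ell-2,\dots,-\ell$.

The equation in (1) requires $j^2\kappa=4c_2$ for all nonzero $j$ in this list. For $B=X(\omega_1^\ell)$, the equation in (2) requires
$j^2\kappa=c_2$ for all nonzero $j$. For $B=m\omega_1^\ell$ it requires $j^2\kappa=c_2$ for all $j$. So $\ell\leq2$ in the first two cases and
$\ell\leq1$ in the third, which gives (1) and (2). Statement (3) holds because $C$ is a linear combination of exponentials along each geodesic.
\end{proof}

\begin{rem}
For $c_2=1$, the equation in (1) is the symmetrization of the Gallot--Tanno equation. The solutions of the latter correspond to
parallel symmetric $(0,2)$-tensors on the metric cone \cite[Proposition 3.1]{MatMoun}. This is the correspondence on which \cite{MatRos} is based.
\end{rem}

\begin{prop}\label{prop:warped}
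Suppose that $u''\not\equiv2\kappa$. Then, up to a translation of $s$, the space $\Q_2$ is given by the following table.
The second column describes it as a module over the isotropy algebra $\so(n-1)\subset\mathfrak g$ of a point of $N$.
$$
\begin{array}{l|l|l}
\mbox{metric}&\Q_2&\dim\Q_2\\\hline
\mbox{Darboux type}&S^2W&n(n+1)/2\\
u\mbox{ constant},\ \kappa\neq0&\R\oplus\Lambda^2W&n(n-1)/2+1\\
u=cs^{-2}+c_0+\kappa s^2/4,\ \kappa\neq0,\ c\in\R&\R\oplus W&n+1\\
\mbox{all others}&\R&1
\end{array}
$$
\end{prop}

\begin{proof}
Write $F=Aw^2+2Bw+C$. The coefficients of $w^3,w^2,w$ in $\D F$ vanish if and only if
$$
B=B_0-\tfrac s2XA,\qquad C=C_0+u\eta A-2sXB_0+\tfrac{s^2}2X^2A,
$$
with $A,B_0,C_0$ independent of $s$. The remaining equation $XC=u'\eta B$ becomes
\begin{align}
XC_0-2sX^2B_0+\tfrac{s^2}{2}X^3A+\big(u+\tfrac s2u'\big)\eta XA-u'\eta B_0=0.\label{eq:master}
\end{align}
For any solution, $A,B_0,C_0$ are polynomial by Lemma \ref{lem:poly}. The solutions with $XA=0$ and $B_0=0$ form the space
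$\K_2(h)\oplus\R H$. Assume that there is another solution. Differentiating \eqref{eq:master} three times gives
\begin{align}
\big(u+\tfrac s2u'\big)'''XA=u''''B_0.\label{eq:third}
\end{align}

\emph{Case 1: $u''''\not\equiv0$.} By \eqref{eq:third}, $B_0$ is a constant multiple of $XA$, so $XA\neq0$. After a translation of $s$ we have
$B_0=0$. Then $(u+\frac s2u')'''=0$, and hence
$$
u=cs^{-2}+c_0+c_1s+c_2s^2,\qquad c\neq0 .
$$
Now \eqref{eq:third} shows that $B_0=0$ for every solution. Equation \eqref{eq:master} splits into
$$
X(C_0+c_0\eta A)=0,\qquad c_1XA=0,\qquad X^3A+4c_2\eta XA=0 .
$$
Thus $c_1=0$, and $\Q_2$ is the space of solutions of the last equation. Lemma \ref{lem:fibre}(1) gives type (I) and the third row with $c\neq0$.

\emph{Case 2: $u=c_0+c_1s+c_2s^2+c_3s^3$.} If $c_3\neq0$, then \eqref{eq:third} gives $XA=0$, and the coefficient of $s^2$ in \eqref{eq:master}
gives $B_0=0$. So $c_3=0$, and then $c_2\neq\kappa$ by hypothesis.

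If $c_2\neq0$, we translate $s$ so that $c_1=0$. Then \eqref{eq:master} splits into
$$
X(C_0+c_0\eta A)=0,\qquad X^2B_0+c_2\eta B_0=0,\qquad X^3A+4c_2\eta XA=0 .
$$
Lemma \ref{lem:fibre}(1) and (2) give type (II) and the third row with $c=0$.

If $c_2=0$, then $\kappa\neq0$. By Lemma \ref{lem:fibre}, the coefficients of $s^2$ and $s$ in \eqref{eq:master} show that $A$ is constant and $XB_0=0$.
What remains is $XC_0=c_1\eta B_0$. This implies $X^2C_0=0$, so $c_1B_0=0$ by Lemma \ref{lem:fibre}(3). Hence $c_1=0$, and we obtain the second row.
\end{proof}

\subsection{Conclusion and realization of the values}\label{sec:realization}

By \eqref{eq:max}, the bound in Theorem \ref{thm:main} equals $\sigma_{n+1}(2,2)-\sigma_n(2,1)$. By \eqref{eq:rank},
$$
3\big(r_2(n)-\sigma_n(2,1)\big)=n^3-12n^2+41n-66,
$$
which equals $6$ for $n=8$ and increases for $n\geq8$. So if $\Phi_o\not\equiv0$ for some $o$, Proposition \ref{prop:nonzero} gives the bound
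with strict inequality. Otherwise, by Proposition \ref{prop:zero}, every point of $M^0$ has a neighbourhood of the form \eqref{eq:warped}.
We restrict Killing tensors to this neighbourhood. The bound and the equality case then follow from \eqref{eq:quotient} and Proposition \ref{prop:warped}.
The same argument gives the upper bounds for $n=5,6,7$ stated in the introduction.

Conversely, metrics of Darboux type attain the bound by Proposition \ref{prop:warped}. The metric of Example \ref{ex:darboux} is real-analytic,
so its local Killing tensors extend to $\R^n$. This proves Theorem \ref{thm:main}.

For Corollary \ref{cor:list}, note that $\sigma_{n+1}(2,2)-\sigma_n(2,2)=n(n+1)(2n+1)/6$, and that
$$
6r_2(n)-n(n+1)(2n+1)=2n^3-27n^2+79n-132>0\quad\mbox{for }n\geq11 .
$$
So $k_2(g)>\sigma_n(2,2)$ forces $\Phi_o\equiv0$ for all $o$. Under the hypotheses of the corollary, $k_2(g)$ can be computed on any connected open subset.
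Either the curvature is constant, or Propositions \ref{prop:zero} and \ref{prop:warped} apply. Every row of the table is realized by a real-analytic
function $u$. This proves the corollary.

\section{Proof of Theorem \ref{thm:rank}}\label{sec:proofrank}

In view of Theorem \ref{thm:main}, we fix $d\geq3$. All constants in asymptotic estimates depend only on $d$.
The right-hand sides of \eqref{eq:max} and \eqref{eq:submax} differ by $(1+o(1))\sigma_n(d,d-1)$ as $n\to\infty$, whereas
$r_d(n)\geq(2+o(1))\sigma_n(d,d-1)$ by \eqref{eq:rank}. So for large $n$, \eqref{eq:submax} holds strictly if $\Phi_o\not\equiv0$ for some $o$.

By Proposition \ref{prop:zero}, it remains to consider the warped products of Section \ref{sec:warped} with $u''\not\equiv2\kappa$. We show that
\eqref{eq:submax} is strict for large $n$ if $g$ is not of Darboux type, and that it is an equality if $g$ is of Darboux type.
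Example \ref{ex:darboux} then again provides a complete extremal metric.

\subsection{The case when the metric is not of Darboux type}

We complexify and decompose under the isotropy algebra $\so(n-1)$ of a point. Apply Lemma \ref{lem:hw} to the components of $\omega$ and $v$ in the
nontrivial summand of $W=\R\oplus\R^{n-1}$, and let $m=\omega_1v_2-\omega_2v_1$ refer to this summand. By Lemma \ref{lem:poly}, a highest weight vector
of weight $(a,b)$ in $\K_d(g)$ is divisible by $m^b$. The quotient is again a Killing tensor, since $\D m=0$. The same holds for $\K_d(h)$.
Hence, for $b\geq d-2$, the multiplicity of the highest weight $(a,b)$ in $\Q_d$ equals that of $(a-d+2,b-d+2)$ in $\Q_2$.

By \eqref{eq:filtration}, the module $\Q_d$ embeds into $\bigoplus_{j\leq d}\Pol_{d,j}$. Therefore only highest weights with $a\leq d$ occur, and by
Lemma \ref{lem:hw} their multiplicities are bounded in terms of $d$. The irreducible module of highest weight $(a,b)$ has dimension at most $\sigma_n(a,b)$.
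So the summands with $b\leq d-3$ have total dimension $O(n^{2d-3})$.

By Proposition \ref{prop:warped}, the only highest weights of $\Q_2$ are $(0,0)$, $(1,0)$ and $(1,1)$, and the last occurs at most once. Thus
$$
k_d(g)\leq\sigma_n(d,d)+\sigma_n(d-1,d-1)+O(n^{2d-3}).
$$
Both $\sigma_n(d,d-2)$ and $\sigma_n(d-1,d-1)$ have degree $2d-2$ in $n$. By \eqref{eq:sigma}, their ratio tends to $3(d-1)/(d+1)>1$.
Hence \eqref{eq:submax} holds strictly for large $n$.

\subsection{The case of Darboux type (I)}

We compare $\D$ with the operator
$$
\D_0=X+w\partial_s-\kappa\eta s\,\partial_w,
$$
which belongs to the metrics of constant curvature with $u=\mathrm{const}+\kappa s^2$. Their Killing vector fields are spanned by the components of
$\omega\wedge v$ and of $J=w\omega-sv$. These are the components of the bivector $(s,\omega)\wedge(w,v)$ in $\R\oplus W$. By Theorem \ref{thm:known}(2),
the Killing tensors of rank $d$ form the module $\Sch^{d,d}(\R\oplus W)^*$. By the branching rule, those which are homogeneous of degree $j$ in $(s,w)$ form a
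space of dimension $\sigma_n(d,d-j)$. Let $\K_d^+$ be the sum of these spaces over even $j$. Its dimension is the right-hand side of \eqref{eq:submax}.

For type (I) we may assume $I\subseteq\R_{>0}$, and $\D=\D_0+c\eta s^{-3}\partial_w$. Let $L$ be a symmetric bilinear form on $W$, that is, a parallel symmetric
tensor on the cone over $N$. We have $\D J=c\eta s^{-3}\omega$ and $\D(\omega/s)=-J/s^2$. Hence the Ermakov-type expression
$$
F_L=L(J,J)+c\,\eta\,s^{-2}L(\omega,\omega)
$$
is a Killing tensor. The space $\K_d^+$ is spanned by products of functions $L(J,J)$ and components of $\omega\wedge v$. Replacing each $L(J,J)$ by $F_L$, we see that
every element of $\K_d^+$ which is homogeneous in $(s,w)$ is the part of top degree in $(s,w)$ of an element of $\K_d(g)$. So $k_d(g)\geq\dim\K_d^+$.

Conversely, let $F\in\K_d(g)$. By Lemma \ref{lem:poly}, it is a polynomial in $s^{\pm1},\log s,w,\omega,v$. Consider an integral curve of $\D$ with parameter $\tau$.
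Along it, $\eta$ and $e=w^2+c\eta s^{-2}+\kappa\eta s^2$ are constant, and $y=s^2$ satisfies
$$
\ddot y=2e-4\kappa\eta y,\qquad\dot y^2=4(ey-c\eta-\kappa\eta y^2).
$$
So $y,\omega,v$ are entire functions of $\tau$. For generic initial data, $y$ has a complex zero: it is a quadratic polynomial if $\kappa=0$, and it has the form
$a+a_+\exp(2\nu\tau)+a_-\exp(-2\nu\tau)$ with $a_+a_-\neq0$ otherwise. This zero is simple, since $\dot y^2=-4c\eta\neq0$ there.

Continue analytically along a loop in the $\tau$-plane which winds once around this zero and around no other. The value of $F$ stays constant, and $\omega,v$ return to their
initial values. But $(s,w,\log s)$ becomes $(-s,-w,\log s+\pi i)$. Hence $F$ is invariant under this substitution. Applying it twice shows that $F$ does not contain $\log s$.
Applying it once then shows that $F$ has only terms of even degree in $(s,w)$.

The operator $\D_0$ preserves this degree, and $\D-\D_0$ lowers it. So the top degree part of $F$ is annihilated by $\D_0$ and lies in $\K_d^+$. Thus $k_d(g)=\dim\K_d^+$.

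\subsection{The case of Darboux type (II)}

Here $\kappa\neq0$ and $\D=X+w\partial_s+4\nu^2s\,\partial_w$. We show that $\K_d(g)$ and $\K_d^+$ are isomorphic modules over $\so(n,\C)$ after complexification.
By Lemmas \ref{lem:hw} and \ref{lem:poly}, the highest weight vectors of both have the form
$$
m^b\,G(s,w,\omega_1,v_1,\nu^2).
$$
The five arguments of $G$ are algebraically independent. For $\K_d(g)$, the condition on the polynomial $G$ is $\D G=0$. For $\K_d^+$, it is that $\D_0G=0$ and that $G$ is even in $(s,w)$.
Grade these two algebras of polynomials $G$ by the degree in the momenta and by the degree in $(\omega_1,v_1)$. It suffices to show that their graded pieces have equal dimensions.

Let $q=z_+z_-=v_1^2-\nu^2\omega_1^2$ and $J_1=w\omega_1-sv_1$. For the moment we allow coefficients in $\C[\nu,\nu^{-1}]$.

For $\D$, put $\zeta_\pm=w\pm2\nu s$. Then $\D\zeta_\pm=\pm2\nu\zeta_\pm$. By \eqref{eq:eigen}, the kernel of $\D$ is generated by $q$, $e=\zeta_+\zeta_-$ and
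$\zeta_\pm z_\mp^2=V\mp2\nu U$, where
$$
U=v_1J_1-\nu^2s\omega_1^2,\qquad V=w(v_1^2+\nu^2\omega_1^2)-4\nu^2s\omega_1v_1,\qquad V^2=eq^2+4\nu^2U^2 .
$$
For $\D_0$, put $\zeta_\pm=w\pm\nu s$ instead. Then $\D_0\zeta_\pm=\pm\nu\zeta_\pm$. The even part of the kernel of $\D_0$ is generated by $q$, $e=\zeta_+\zeta_-$ and
$\zeta_\pm^2z_\mp^2=eq+2\nu^2U\mp2\nu V$, where now
$$
U=J_1^2,\qquad V=(wv_1-\nu^2s\omega_1)J_1,\qquad V^2=U(eq+\nu^2U).
$$

In both cases, therefore, every $G$ is a combination of the monomials
\begin{align}
e^iq^jU^kV^\varepsilon,\qquad i,j,k\geq0,\quad\varepsilon\in\{0,1\},\label{eq:monomials}
\end{align}
with coefficients in $\C[\nu,\nu^{-1}]$. At $\nu=0$, the quadruple $(e,q,U,V)$ becomes $(w^2,v_1^2,v_1J_1,wv_1^2)$ in the first case and $(w^2,v_1^2,J_1^2,wv_1J_1)$ in the second.
So the functions \eqref{eq:monomials} become distinct monomials in $w,v_1,J_1$, and they remain linearly independent at $\nu=0$. It follows that the coefficients of $G$ are unique and contain
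no negative powers of $\nu$. They are even in $\nu$, because $G,e,q,U,V$ are.

Both algebras are thus free over $\C[\nu^2]$ with basis \eqref{eq:monomials}. In both, $e,q,U,V$ have the bidegrees $(2,0)$, $(2,2)$, $(2,2)$, $(3,2)$. Hence $k_d(g)=\dim\K_d^+$,
and Theorem \ref{thm:rank} is proved.

\end{document}
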